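\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bx}{{\partial X}}
\newcommand{\obesov}{{\mathcal B^{\theta,\lambda_2}_{\Phi}(\partial X)}}
\newcommand{\lbesov}{{\mathcal B^{\theta,\lambda}_{p}(\partial X)}}
\newcommand{\sob}{{N^{1,\Phi}(X,\mu_{\lambda_2})}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dyadic}{\mathscr Q}
\newcommand{\real}{\mathbb R}
\newcommand{\en}{\mathcal E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf A short proof of the Orlicz-Sobolev trace theorem\\
on regular trees
\footnotetext{\hspace{-0.35cm}
$2020$ {\it Mathematics Subject Classification}: 46E35, 46E30
\endgraf{{\it Key words and phrases}: regular tree, trace space,
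Orlicz-Sobolev space, Hardy inequality}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of Z.~Wang's
description of the traces of Orlicz-Sobolev functions on a regular tree.
The existence of the trace, its integrability and the bound for its dyadic
energy all come from one inequality for numerical sequences, proved by
comparing a series with its largest weighted term. The same inequality also
shortens the identification of the trace space with a Besov-type space.
\end{abstract}

\section{Introduction}

The description of boundary values of Sobolev functions goes back to
Gagliardo \cite{Ga}: for $p>1$, the traces of $W^{1,p}(\real^{n+1}_+)$ form
the Besov space $B^{1-1/p}_{p,p}(\real^n)$. Koskela, Soto and Wang
\cite{KSW} expressed such trace spaces through averages over dyadic cubes.

In the metric setting, Bj\"orn, Bj\"orn, Gill and Shanmugalingam
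\cite{BBGS} proved an analogue of Gagliardo's theorem on regular trees; see
\cite{BBS} for hyperbolic fillings. Koskela and Wang \cite{KW} considered a
$K$-ary tree $X$ with the length element and measure
\begin{equation}\label{data}
ds=e^{-\epsilon|x|}\,d|x|,\qquad
d\mu_\lambda=e^{-\beta|x|}(|x|+C_0)^\lambda\,d|x|,
\end{equation}
where $\epsilon,C_0>0$, $\beta>\log K$ and $\lambda\in\real$. They found
the trace space of $N^{1,p}(X,\mu_\lambda)$ to be a dyadic Besov-type space
$\lbesov$. Wang \cite{W} then replaced $t^p$ by
\begin{equation}\label{Phi}
\Phi(t)=t^p\log^{\lambda_1}(e+t),\qquad
p>1,\ \lambda_1\in\real\quad\text{or}\quad p=1,\ \lambda_1\geq0 .
\end{equation}
Our aim is a simpler proof of his main result \cite[Theorem 1.1]{W}. The
spaces in it are defined in Section \ref{s2}.

\begin{thm}\label{th1}
Let $X$ be a $K$-ary tree, $K\geq2$, let $\Phi$ be as in \eqref{Phi} and
let $\lambda_2\in\real$. Suppose that $0<(\beta-\log K)/\epsilon<p$, and put
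$\theta=1-(\beta-\log K)/(\epsilon p)$. Then $\obesov$ is the trace space
of $\sob$.
\end{thm}

This means that limits along geodesic rays exist almost everywhere and
define a bounded linear operator $\Tr:\sob\to\obesov$, and that $\Tr$ has a
bounded linear right inverse.

The method also gives the other two results of \cite{W}. They are not needed
for Theorem \ref{th1}.

\begin{prop}\label{prop}
Let $\Phi$ be as in \eqref{Phi}, $0<\theta<1$, $\lambda_2\in\real$ and
$\lambda=\lambda_1+\lambda_2$. Then $\obesov=\lbesov$, with equivalent
norms.
\end{prop}

The theorem and the proposition have an immediate consequence.

\begin{cor}
Under the hypotheses of Theorem \ref{th1}, the trace space of $\sob$ is
$\mathcal B^{\theta,\lambda_1+\lambda_2}_p(\bx)$.
\end{cor}

Let us compare the proofs. In \cite{W}, one writes $\Phi=\Psi^q$ with a
second Young function $\Psi$, applies Jensen's inequality to $\Psi$ and
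H\"older's inequality with a further exponent $\kappa$, and then changes the
order of integration over the tree. This is done once along single rays, for
the $L^\Phi$-norm of the trace, and again along pairs of rays, for its
energy. Here there is no factorization of $\Phi$, no H\"older inequality and
no exponent to choose. We prove one inequality for sequences, Lemma
\ref{hardy}, and apply it once along each ray. Its first term gives the
existence and integrability of the trace. The whole sum gives the energy,
because the $n$-th dyadic difference annihilates every function that depends
only on the first $n-1$ edges of the ray. For Proposition \ref{prop}, the
lemma and a scaling argument replace the Haj\l asz-Besov spaces, the Sobolev
embedding theorem and the closed graph theorem used in \cite{W}. Only basic
measure theory is assumed.

Several ingredients are borrowed. The trace and extension operators are those
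of \cite{KW,W}, and our extension part is essentially the one given there.
The threshold in the proof of Proposition \ref{prop} is from
\cite[Lemma 3.1]{W}. Formula \eqref{polar} appears in \cite[Section 3]{KNW}.
It is classical to derive trace theorems from Hardy-type inequalities. The
closest Orlicz argument that we know is that of Carrasco Piaggio
\cite[Section 4]{CP}, who obtains radial limits on hyperbolic complexes from
a bound for the shift on $L^\Phi(\bx\times\mathbb N)$; see also \cite{BP}.
Exchanging sums for suprema in the presence of geometric weights is a
standard device for weighted inequalities, see e.g.\ \cite{GP}. Facts like
those in Section \ref{s-Young} are also well known, see \cite{HH}.

Section \ref{s2} contains the definitions and the elementary properties of
$\Phi$. Theorem \ref{th1} and Proposition \ref{prop} are proved in Section
\ref{s3}.

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the fixed
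parameters, and $A\approx B$ if $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{s2}

From now on the parameters are as in Theorem \ref{th1}. Thus $0<\theta<1$,
and every such $\theta$ arises from some $\beta$.

\subsection{Regular trees and their boundaries}

Let $X$ be a tree with root $0$ in which every vertex has $K$ children. Each
edge is a copy of the unit interval with Lebesgue measure $d|x|$, and $|x|$
is the corresponding distance from $0$ to $x$. Integrating $ds$ along
geodesics gives the metric $d_X$. The boundary $\bx$ of the completion is
compact, and its points are the geodesic rays from $0$. For $\xi\in\bx$ and
$t\geq0$, let $\xi_t$ be the point of the ray $\xi$ with $|\xi_t|=t$.

Grouping the rays according to the vertex $\xi_n$ gives a partition
$\dyadic_n$ of $\bx$ into $K^n$ balls of diameter $2e^{-\epsilon n}/\epsilon$.
The boundary carries an Ahlfors $(\log K)/\epsilon$-regular Borel measure
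$\nu$, that is, one with $\nu(I)\approx K^{-n}$ for $I\in\dyadic_n$. Put
\[
w_n=K^ne^{-\beta n}n^{\lambda_2}=e^{-\epsilon(1-\theta)pn}n^{\lambda_2},
\qquad n\geq1 .
\]
The rays in a set $I\in\dyadic_n$ share the edge $[\xi_{n-1},\xi_n]$, and
every edge arises in this way exactly once. On this edge the density of
$\mu_{\lambda_2}$ is comparable to $w_n\nu(I)$. Hence, for measurable
$h\geq0$,
\begin{equation}\label{polar}
\int_Xh\,d\mu_{\lambda_2}\approx
\sum_{n=1}^\infty w_n\int_\bx\int_{n-1}^nh(\xi_t)\,dt\,d\nu(\xi).
\end{equation}

For $u\in L^1(\bx)$, let $P_nu$ be the function whose value on each
$I\in\dyadic_n$ is the mean $u_I$ of $u$ over $I$. Then $P_nu\to u$ in
$L^1(\bx)$: this is clear for continuous $u$, such functions are dense, and
each $P_n$ is a contraction.

\subsection{The function $\Phi$ and Orlicz spaces}\label{s-Young}

When $\lambda_1$ is very negative, $\Phi$ is neither convex nor increasing,
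so we verify directly the properties that we need. With
$\Phi(\infty)=\infty$, the function $\Phi$ is continuous on $[0,\infty]$.
The ratio $\log(e+ct)/\log(e+t)$ lies between $1+|\log c|$ and its
reciprocal, so
\begin{equation}\label{dilation}
\Phi(ct)\leq c^p(1+|\log c|)^{|\lambda_1|}\,\Phi(t),\qquad c>0,\ t\geq0 .
\end{equation}
For every $R>0$ we also have
\begin{equation}\label{linear}
\Phi(ct)\leq C_R\,c\,\Phi(t),\qquad 0\leq c\leq R .
\end{equation}
Indeed, this follows from \eqref{dilation} unless $p=1$ and $c<1$, and then
it follows from $\lambda_1\geq0$. By \eqref{linear}, we have
$t\lesssim1+\Phi(t)$, and $r\lesssim s+t$ implies
$\Phi(r)\lesssim\Phi(s)+\Phi(t)$. We use these two facts freely.

Jensen's inequality holds up to a constant: for $h\geq0$ on a probability
space,
\begin{equation}\label{jensen}
\Phi\Big(\int h\Big)\lesssim\int\Phi(h).
\end{equation}
To see this, we may assume that the right side is finite, and hence that
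$m=\int h$ lies in $(0,\infty)$. On the set $\{h\geq m/2\}$, \eqref{linear}
gives $h\,\Phi(m)\lesssim m\,\Phi(h)$. The integral of $h$ over this set is
at least $m/2$, and \eqref{jensen} follows.

We write
\[
\rho_X(f)=\int_X\Phi(|f|)\,d\mu_{\lambda_2},\qquad
\rho(u)=\int_\bx\Phi(|u|)\,d\nu .
\]
Applying \eqref{jensen} on each $I\in\dyadic_n$ gives, uniformly in $n$,
\begin{equation}\label{average}
\rho(P_nu)\lesssim\rho(u).
\end{equation}

Let $\sigma$ be $\rho_X$, $\rho$, or the energy $\en_\Phi$ defined below. Its
{\it Luxemburg norm} is $\|v\|_\sigma=\inf\{k>0:\sigma(v/k)\leq1\}$. (We keep
the word ``norm'' for nonconvex $\Phi$; only homogeneity will be used.) The
{\it Orlicz spaces} $L^\Phi(X,\mu_{\lambda_2})$ and $L^\Phi(\bx)$ are defined
by the norms $\|\cdot\|_{\rho_X}$ and $\|\cdot\|_\rho$. Since $\sigma$
inherits \eqref{linear},
\begin{equation}\label{bounded}
\|\cdot\|_\sigma\text{ is bounded on a set of functions if and only if }
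\sigma\text{ is.}
\end{equation}

\subsection{Orlicz-Sobolev spaces on $X$}

An {\it upper gradient} of $f:X\to\real$ is a Borel function
$g:X\to[0,\infty]$ such that $|f(x)-f(y)|\leq\int_{[x,y]}g\,ds$ for every
geodesic $[x,y]$ in $X$. The {\it Orlicz-Sobolev space} $\sob$ is defined by
the finiteness of the norm
\[
\|f\|_{\rho_X}+\inf_g\|g\|_{\rho_X},
\]
where $g$ ranges over the upper gradients of $f$. Its elements are
continuous, since functions in $L^\Phi(X,\mu_{\lambda_2})$ are integrable on
each edge.

\subsection{Besov-type spaces on $\bx$}

For $u\in L^1(\bx)$ and $n\geq1$, put
\[
D_nu=e^{\epsilon n}|P_nu-P_{n-1}u| .
\]
On $I\in\dyadic_n$ this equals $e^{\epsilon n}|u_I-u_{\widehat I}|$, where
$I\subset\widehat I\in\dyadic_{n-1}$. The definitions of \cite{KW,W}
therefore read as follows.

\begin{defn}
Let $\lambda=\lambda_1+\lambda_2$. The {\it dyadic energies} of $u$ are
\[
\en_\Phi(u)=\sum_{n=1}^\infty w_n\int_\bx\Phi(D_nu)\,d\nu,\qquad
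\en_p(u)=\sum_{n=1}^\infty w_n\int_\bx n^{\lambda_1}(D_nu)^p\,d\nu .
\]
The spaces $\obesov$ and $\lbesov$ are defined by the finiteness of the norms
$\|u\|_\rho+\|u\|_{\en_\Phi}$ and $\|u\|_{L^p(\bx)}+\en_p(u)^{1/p}$,
respectively.
\end{defn}

\section{Proofs}\label{s3}

\subsection{Proof of Theorem \ref{th1}}

\begin{lem}\label{hardy}
For all $b_1,b_2,\ldots\in[0,\infty]$,
\[
\sum_{n=1}^\infty w_n\,\Phi\Big(\sum_{j=0}^\infty e^{-\epsilon j}b_{n+j}\Big)
\lesssim\sum_{n=1}^\infty w_n\,\Phi(b_n).
\]
\end{lem}

\begin{proof}
Let $c_j=(1+j)^2e^{-\epsilon j}$. Since $\sum_{j\geq0}(1+j)^{-2}<2$, the
inner sum is at most $2\sup_jc_jb_{n+j}$. By \eqref{linear} and the
continuity of $\Phi$,
\[
\Phi\Big(\sum_{j=0}^\infty e^{-\epsilon j}b_{n+j}\Big)
\lesssim\Phi\Big(\sup_{j\geq0}c_jb_{n+j}\Big)
\leq\sum_{j=0}^\infty\Phi(c_jb_{n+j}).
\]
Now $|\log c_j|\leq(2+\epsilon)j$ and
$w_n\leq(1+j)^{|\lambda_2|}e^{\epsilon(1-\theta)pj}w_{n+j}$, so
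\eqref{dilation} gives
\[
w_n\Phi(c_jb_{n+j})\lesssim
(1+j)^{2p+|\lambda_1|+|\lambda_2|}e^{-\epsilon\theta pj}\;
w_{n+j}\Phi(b_{n+j}).
\]
Sum over $n$ and then over $j$. The series in $j$ converges because
$\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf Trace Part:} Let $f\in\sob$ and let $g$ be an upper gradient of $f$ with
$\rho_X(g)<\infty$. Define functions on $\bx$ by
\[
g_n(\xi)=\int_{n-1}^ng(\xi_t)\,dt,\qquad
G_n=\sum_{j=0}^\infty e^{-\epsilon j}g_{n+j}.
\]
Lemma \ref{hardy}, applied at each $\xi$, followed by \eqref{jensen} and
\eqref{polar}, gives
\begin{equation}\label{main}
\sum_{n=1}^\infty w_n\,\rho(G_n)\lesssim\sum_{n=1}^\infty w_n\,\rho(g_n)
\lesssim\rho_X(g).
\end{equation}
The variation of $t\mapsto f(\xi_t)$ on $[n-1,\infty)$ is at most
\[
\int_{n-1}^\infty g(\xi_t)e^{-\epsilon t}\,dt
\leq e^{-\epsilon(n-1)}G_n(\xi).
\]
By \eqref{main}, $G_1$ is finite almost everywhere. Thus
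$u(\xi)=\Tr f(\xi):=\lim_{t\to\infty}f(\xi_t)$ exists for $\nu$-a.e.\ $\xi$,
is linear in $f$, and satisfies
\begin{equation}\label{tail}
|u(\xi)-f(\xi_t)|\leq e^{-\epsilon(n-1)}G_n(\xi),\qquad t\geq n-1 .
\end{equation}

For $n=1$ this yields $\Phi(|u(\xi)|)\lesssim\Phi(|f(\xi_t)|)+\Phi(G_1(\xi))$.
Integrating over $0<t<1$ and $\xi\in\bx$, we get from \eqref{polar} and
\eqref{main} that
\[
\rho(u)\lesssim\rho_X(f)+\rho_X(g).
\]
In particular, $u\in L^1(\bx)$. Next, both $P_n$ and $P_{n-1}$ fix the
function $\xi\mapsto f(\xi_{n-1})$, so subtracting it from $u$ does not
change $D_nu$. Hence \eqref{tail} with $t=n-1$ gives
$D_nu\leq e^\epsilon(P_nG_n+P_{n-1}G_n)$. By \eqref{average} and
\eqref{main},
\[
\en_\Phi(u)\lesssim\sum_{n=1}^\infty w_n\,\rho(G_n)\lesssim\rho_X(g).
\]
In view of \eqref{bounded}, the last two displays show that $\Tr$ maps the
unit ball of $\sob$ to a bounded subset of $\obesov$.

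\medskip
{\bf Extension Part:} For $u\in\obesov$, define $Eu$ at the vertices by
$Eu(\xi_n)=P_nu(\xi)$, and let it be affine with respect to $d_X$ on each
edge. Then $E$ is linear. The absolute value $g$ of the slope, taken to be
$0$ at the vertices, is an upper gradient of $Eu$. The edge
$[\xi_{n-1},\xi_n]$ has length comparable to $e^{-\epsilon n}$, so for
$n-1<t<n$,
\[
g(\xi_t)\approx D_nu(\xi),\qquad
|Eu(\xi_t)|\leq|P_{n-1}u(\xi)|+|P_nu(\xi)| .
\]
Since $\theta<1$, the sum $\sum_nw_n$ is finite. Therefore \eqref{polar} and
\eqref{average} give
\[
\rho_X(g)\approx\en_\Phi(u),\qquad
\rho_X(Eu)\lesssim\sum_{n=1}^\infty w_n\,\rho(u)\lesssim\rho(u),
\]
and $E:\obesov\to\sob$ is bounded by \eqref{bounded}. Finally,
$P_nu\to\Tr Eu$ almost everywhere by the trace part, while $P_nu\to u$ in
$L^1(\bx)$. Hence $\Tr Eu=u$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

\begin{proof}
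Let $u$ lie in the unit ball of one of the two spaces. By homogeneity and
\eqref{bounded}, it suffices to bound $\en_\Phi(u)$, $\en_p(u)$, $\rho(u)$
and $\|u\|_{L^p(\bx)}$ by a constant. We know that one of the two energies is
bounded and that $\|u\|_{L^1(\bx)}\lesssim1$. The latter implies
$D_nu\lesssim(Ke^\epsilon)^n$.

Put $\delta=\epsilon(1-\theta)/2$. Where $D_nu>e^{\delta n}$, we thus have
$\log(e+D_nu)\approx n$, and the integrands $\Phi(D_nu)$ and
$n^{\lambda_1}(D_nu)^p$ are comparable. Elsewhere both are
$\lesssim n^{\lambda_1}e^{\delta pn}$, and
\[
\sum_{n=1}^\infty w_nn^{\lambda_1}e^{\delta pn}
=\sum_{n=1}^\infty n^\lambda e^{-\delta pn}<\infty .
\]
Hence $1+\en_\Phi(u)\approx1+\en_p(u)$, and both energies are bounded.

Since $P_nu\to u$ in $L^1(\bx)$, we have
$|u|\leq|P_0u|+\sum_{j\geq0}e^{-\epsilon j}D_{1+j}u$ almost everywhere.
Apply Lemma \ref{hardy} with $b_n=D_nu(\xi)$, keep only the term $n=1$ on the
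left, and integrate. This gives $\rho(u)\lesssim1+\en_\Phi(u)$. The same
estimate with $(0,\lambda)$ in place of $(\lambda_1,\lambda_2)$ reads
$\|u\|_{L^p(\bx)}^p\lesssim1+\en_p(u)$, which completes the proof.
\end{proof}

\end{document}
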